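\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\GKdim{GKdim}
\DeclareMathOperator\Kdim{Kdim}
\DeclareMathOperator\dev{dev}
\DeclareMathOperator\trdeg{trdeg}
\DeclareMathOperator\ann{ann}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\fra{\mathfrak a}
\newcommand\frm{\mathfrak m}
\newcommand\frq{\mathfrak q}
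\newcommand\inv{^{-1}}
\newcommand\op{^{\mathrm{op}}}

\title{Bell--Rogalski algebras of small growth and large Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Krull dimension of a noetherian algebra is not bounded by its Gelfand--Kirillov dimension, and that GK dimension need not be finitely partitive for a noetherian algebra of finite GK dimension. Every nonzero countable ordinal is the Krull dimension of a simple noetherian domain of GK dimension two over any given field, and of GK dimension one over $\QQ$. Over an algebraically closed field there are also strongly noetherian examples. The algebras are analogues of Bell--Rogalski algebras, graded by infinite groups of roots of unity. They are not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated commutative algebra, Krull dimension and Gelfand--Kirillov (GK) dimension agree. For the $n$th Weyl algebra in characteristic zero they are $n$ and $2n$. The inequality
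\begin{equation}\label{eq.main}
\Kdim A \leq \GKdim A,
\end{equation}
in which $\Kdim$ is the Krull dimension of Gabriel and Rentschler, holds for factors of enveloping algebras of finite-dimensional Lie algebras and for noetherian PI algebras \cite{KL,MR}. The corresponding bound on chains of prime ideals holds in every noetherian algebra \cite[Corollary 3.16]{KL}.

The usual route to \eqref{eq.main} goes through the following property. GK dimension is \emph{finitely partitive} for $A$ if, for each finitely generated $A$-module $M$, there is a bound on the length of the chains $M=M_0\supsetneq M_1\supsetneq\cdots\supsetneq M_n$ in which every factor has the same GK dimension as $M$. If this holds and the GK dimensions of finitely generated modules are integers, then \eqref{eq.main} follows; see \cite[Proposition 8.3.18]{MR} and \cite[Lemma 4.1]{Bav}. Finite partitivity also underlies the theory of GK-critical composition series. Rogalski \cite[Sections 1 and 2]{Ro} raises the possibility that it holds for all noetherian algebras, and records that no counterexample of finite GK dimension was known. Noetherian rings of arbitrary Krull dimension have long been available, even commutative ones \cite{GR}, but a commutative noetherian algebra always satisfies \eqref{eq.main}. Our aim is to show that both finite partitivity and \eqref{eq.main} fail for noetherian algebras.

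The method comes from the construction of Bell and Rogalski \cite{BR} and its higher rank version, due to Gaddis, Rosso, and Won \cite{GRW}. These \emph{BR algebras} are obtained by cutting down each homogeneous component of a skew Laurent ring by an ideal of the base ring. The ideals break a free orbit into pieces, and the pieces index the simple weight modules \cite[Section 3]{GRW}. We replace the grading group $\ZZ^n$ by an infinite group of roots of unity. Such a group contributes nothing to growth, yet one of its orbits can be broken into infinitely many pieces, with prescribed distances between them. The algebras are defined in Section \ref{sec.defn}, where their GK dimension is also computed.

In Section \ref{sec.weight} we describe the submodules of certain weight modules in terms of these distances, and deduce a sufficient condition for the algebra to be noetherian (Theorem \ref{thm.noeth}). In Section \ref{sec.metrics} we choose the distances so that the weight modules have prescribed Krull dimension (Theorem \ref{thm.metric}). Section \ref{sec.simple} gives a test for simplicity (Theorem \ref{thm.simple}).

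The main results are in Section \ref{sec.examples}. Let $\kk$ be any field and let $\alpha$ be any nonzero countable ordinal.
\begin{itemize}
\item There is a simple noetherian domain over $\kk$ of Krull dimension $\alpha$ and GK dimension two. If $\kk$ is finite or has a discrete valuation, there is one of GK dimension one (Theorem \ref{thm.main}).
\item There is a simple noetherian domain of countable dimension over $\kk$, strongly noetherian over its center, of Krull dimension $\alpha+1$ and GK dimension two. If $\kk$ is algebraically closed, then the center is $\kk$ (Theorem \ref{thm.strong}).
\item For the latter algebra GK dimension is exact and integer valued, but when $\alpha\geq 2$ it is not finitely partitive (Corollary \ref{cor.part}).
\end{itemize}
In particular, finite GK dimension does not imply finite Krull dimension. For domains over an algebraically closed field the value two is the least possible (Remark \ref{rem.sharp}).

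Our examples are not finitely generated as algebras. We do not settle whether \eqref{eq.main} holds for all finitely generated noetherian algebras.

\section{Definitions and initial results}
\label{sec.defn}

We fix a field $\kk$, and GK dimension is always taken over $\kk$. Modules are right modules, a \emph{noetherian} ring is noetherian on both sides, and $\NN$ contains $0$. For a module $M$ over a $\kk$-algebra $A$,
\[ \GKdim M=\sup_{V,W}\ \limsup_{m\to\infty}\ \log_m\dim_\kk WV^m, \]
where $W\subseteq M$ and $V\subseteq A$ range over finite-dimensional subspaces with $1\in V$.

The Krull dimension of a module is the deviation, written $\dev$, of its lattice of submodules. Thus $\Kdim 0=-1$, and for an ordinal $\beta$ we have $\Kdim M\leq\beta$ when in each descending chain of submodules all but finitely many factors have Krull dimension less than $\beta$. We use the following standard facts about a noetherian module $M$ \cite[Chapter 6]{MR}.
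\begin{enumerate}
\item[(K1)] $\Kdim M=\max\{\Kdim N,\Kdim M/N\}$ for every submodule $N$.
\item[(K2)] If $\Kdim M/N<\beta$ for every nonzero submodule $N$, then $\Kdim M\leq\beta$.
\item[(K3)] If $M\neq0$ and $f$ is an injective endomorphism of $M$, then $\Kdim M>\Kdim M/f(M)$.
\item[(K4)] A poset that admits an injective order-preserving map to the submodule lattice of $M$ has deviation at most $\Kdim M$.
\end{enumerate}

The skew Laurent ring of \cite{BR,GRW} will be replaced by a crossed product of the following kind.

\begin{hypothesis}\label{hyp.main}
\leavevmode
\begin{enumerate}
\item $F$ is a field containing $\kk$, and $G\subseteq F^\times$ is an infinite group of roots of unity. We fix finite subgroups $\{1\}=G_0\subsetneq G_1\subsetneq\cdots$ with union $G$.
\item $R$ is a commutative noetherian $F$-algebra containing a Laurent polynomial ring $F[x^{\pm1}]$, and no nonzero element of $F[x^{\pm1}]$ is a zero divisor in $R$.
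\item The $F$-algebra $T=\bigoplus_{g\in G}Rt_g$ is a crossed product. That is, the $t_g$ are units, $t_1=1$, $t_gt_h\in R^\times t_{gh}$, and $t_gr=\sigma_g(r)t_g$ for an action $\sigma$ of $G$ on $R$ by $F$-algebra automorphisms. Moreover, $\sigma_g(x)=gx$ for all $g \in G$.
\item\label{hyp.ss} For every prime ideal $\frq$ of $R$, the induced crossed product $\kappa(\frq)*G_\frq$ is semisimple artinian. Here $\kappa(\frq)$ is the fraction field of $R/\frq$, and $G_\frq$ is the stabilizer of $\frq$ in $G$.
\end{enumerate}
\end{hypothesis}

The last condition will be checked by means of the next lemma.

\begin{lemma}\label{lem.ss}
Assume parts (1)--(3) of Hypothesis \ref{hyp.main}, and let $\frq$ be a prime ideal of $R$.
\begin{enumerate}
\item If $G_\frq$ is finite, then $\kappa(\frq)*G_\frq$ is semisimple artinian.
\item If $G_\frq=G$ and $T/\frq T$ is a domain, then $\kappa(\frq)*G$ is a division ring.
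\end{enumerate}
\end{lemma}
\begin{proof}
(1) The order of a finite subgroup of $F^\times$ is invertible in $F$, so Maschke's theorem for crossed products applies \cite[Section 4]{Pa}.

(2) Given nonzero $a,b\in\kappa(\frq)*G$, choose nonzero $s,s'\in R/\frq$ with $sa,bs'\in T/\frq T$. Then $sabs'\neq0$, so $\kappa(\frq)*G$ is a domain. It is the union of the artinian subrings $\kappa(\frq)*G_n$, and an artinian domain is a division ring.
\end{proof}

Hypothesis \ref{hyp.main} is in force from here to the end of Section \ref{sec.simple}.

\begin{definition}\label{def.metric}
An \emph{orbit metric} is a function $d$ that assigns a number $d(c,c')\in\NN$ to each pair $c,c'\in F^\times$ with $Gc=Gc'$, such that
\[ d(c,c)=0,\qquad d(c,c')=d(c',c),\qquad d(c,c'')\leq d(c,c')+d(c',c''), \]
and
\begin{equation}\label{eq.finite}
\text{for each $g\in G$, we have $d(c,gc)=0$ for all but finitely many $c\in F^\times$.}
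\end{equation}
The \emph{chamber} of $c$ is the set $\{c'\in Gc : d(c,c')=0\}$.
\end{definition}

\begin{definition}\label{def.B}
Let $d$ be an orbit metric. For $g\in G$ put
\[ w_g=\prod_{c\in F^\times}(x-c)^{d(c,gc)}\in F[x] \qquad\text{and}\qquad v_g=w_gt_g. \]
The \emph{BR algebra} of the pair $(T,d)$ is
\[ B(T,d)=\bigoplus_{g\in G}Rv_g\subseteq T. \]
\end{definition}

\begin{lemma}\label{lem.ring}
Let $B=B(T,d)$.
\begin{enumerate}
\item For $g,h\in G$ and $r \in R$ we have $v_gr=\sigma_g(r)v_g$ and
\begin{equation}\label{eq.mult}
v_gv_h\in R^\times f_{g,h}\,v_{gh},\qquad\text{where}\quad f_{g,h}=\prod_{c\in F^\times}(x-c)^{d(c,gc)+d(gc,ghc)-d(c,ghc)}\in F[x].
\end{equation}
Hence $B$ is a subalgebra of $T$, and the $v_g$ form a basis of $B$ as a left and as a right $R$-module.
\item The opposite ring $T\op$ satisfies Hypothesis \ref{hyp.main} with the same $R$ and $\sigma$, and $B\op=B(T\op,d)$.
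\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sigma_g(x-gc)=g(x-c)$, we have
\begin{equation}\label{eq.shift}
\sigma_g(w_h)\in F^\times\prod_{c\in F^\times}(x-c)^{d(gc,ghc)}.
\end{equation}

(1) Formula \eqref{eq.mult} follows from \eqref{eq.shift} and $v_gv_h=w_g\sigma_g(w_h)t_gt_h$. The exponents in $f_{g,h}$ are nonnegative by the triangle inequality. The $v_g$ form a basis because $w_g$ is not a zero divisor.

(2) The units $t_g\inv$ exhibit $T\op$ as a crossed product for $\sigma$, because $rt_g\inv=t_g\inv\sigma_g(r)$. Part \eqref{hyp.ss} of the hypothesis passes to opposite rings. By \eqref{eq.shift} and the symmetry of $d$, we have $\sigma_g(w_{g\inv})\in F^\times w_g$. Therefore $Rv_{g\inv}=Rw_{g\inv}t_g\inv=t_g\inv w_gR$, and this is the component of $B(T\op,d)$ indexed by $g$.
\end{proof}

\subsection{Relation to earlier constructions}

Definitions \ref{def.metric} and \ref{def.B} also make sense when $G=\langle q\rangle$ is infinite cyclic and $T=R[t^{\pm1};\sigma]$. Suppose that the orbit of $1$ has the two chambers $\{q^i:i\leq0\}$ and $\{q^i:i>0\}$, at distance one, and that $d$ vanishes on the other orbits. Then $B(T,d)$ is the rank one BR algebra of \cite{BR,GRW} defined by the ideals $H=J=(x-1)$. In general, $d(c,c')$ stands in for the number of breaks between $c$ and $c'$. The same numbers may be viewed as the exponent matrix of an infinite tiled order (see \cite{Ja} for finite ones), and $B(T,d)$ is a crystalline graded ring in the sense of Nauwelaerts and Van Oystaeyen \cite{NV}.

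For a cyclic group, \eqref{eq.finite} allows only finitely many chambers in an orbit. For our group $G$, a fixed element preserves all but finitely many of the sets $G_n\setminus G_{n-1}$. This is the familiar reason why a countably infinite locally finite group has infinitely many ends, and it is what we exploit in Section \ref{sec.metrics}.

\subsection{GK dimension}

The algebra $B=B(T,d)$ is the union of the proper subalgebras $B_n=\bigoplus_{g\in G_n}Rv_g$, each of which embeds in a matrix ring over $R$. So $B$ is not finitely generated, and each of its finitely generated subalgebras satisfies a polynomial identity.

\begin{proposition}\label{prop.gk}
Let $M$ be a nonzero module over $B=B(T,d)$. Then
\[ \GKdim M=\sup\{\trdeg_\kk\kappa(\frq) : \frq \text{ lies in the support of the $R$-module } M\}. \]
In particular, GK dimension is exact for $B$-modules, its finite values are integers, and $\GKdim B=\GKdim R$.
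\end{proposition}
\begin{proof}
Let $V\subseteq B$ and $W\subseteq M$ be finite-dimensional $\kk$-subspaces, with $V\subseteq B_n$. Choose a finite-dimensional $G_n$-stable $\kk$-subspace $U$ of $R$, containing $1$, such that $V\subseteq\sum_{g\in G_n}v_gU$ and $v_gv_h\in v_{gh}U$ for all $g,h\in G_n$. By induction, $V^m\subseteq\sum_{g\in G_n}v_gU^{2m}$. Hence $WV^m\subseteq W'U^{2m}$, where $W'=\sum_{g\in G_n}Wv_g$. This gives $\GKdim M_B\leq\GKdim M_R$, and the reverse inequality is clear.

Now $\GKdim M_R$ is the supremum of $\GKdim R/\ann_R(m)$ over the nonzero $m\in M$. The GK dimension of a commutative algebra is the supremum of the transcendence degrees of its prime factors \cite[Chapter 4]{KL}, so the formula follows. Exactness holds because the support of an extension of modules is the union of their supports.
\end{proof}

\section{Weight modules}
\label{sec.weight}

In this section $d$ is an orbit metric and $B=B(T,d)$. For an ideal $\fra$ of $R$, consider the cyclic $B$-module
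\[ M(\fra)=B/\fra B=\bigoplus_{g\in G}(R/\fra)\bar v_g. \]
Left multiplication by $r\in R$ is an endomorphism of $M(\fra)$, with cokernel $M(\fra+rR)$. We treat separately the ideals that contain some $x-c$ and the primes that contain none.

\begin{definition}
For $c\in F^\times$, let $\cO_c$ be the orbit $Gc$ together with the relation
\[ p\leq_c p' \iff d(c,p)+d(p,p')=d(c,p'). \]
For a quasi-ordered set $P$ and a commutative ring $A$, let $\cL(P,A)$ be the lattice of order-preserving maps from $P$ to the set of ideals of $A$, ordered pointwise.
\end{definition}

The triangle inequality shows that $\leq_c$ is a quasi-order. Its equivalence classes are the chambers in $Gc$. Note also that $\cL(P,A)$ is always the submodule lattice of a module. Indeed, take the free $A$-module with basis $P$, acted on by $A$ and, for each $p\leq p'$, by the operator that sends $p$ to $p'$ and kills the other basis elements.

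The next result is the counterpart of the analysis of breaks in \cite[Section 3]{GRW}.

\begin{proposition}\label{prop.weight}
If $x-c\in\fra$ for some $c\in F^\times$, then the lattice of submodules of $M(\fra)$ is isomorphic to $\cL(\cO_c,R/\fra)$.
\end{proposition}
\begin{proof}
Right multiplication by $x$ acts on $(R/\fra)\bar v_g$ as the scalar $gc\in F$. These scalars are distinct. So the $R$-submodules of $M(\fra)$ are exactly the sums $\bigoplus_g\phi(gc)\bar v_g$, where each $\phi(gc)$ is an ideal of $R/\fra$. By \eqref{eq.mult}, $\bar v_gv_h$ is a unit multiple of $f_{g,h}(c)\bar v_{gh}$, and the scalar $f_{g,h}(c)\in F$ is nonzero if and only if $gc\leq_c ghc$. Hence such a sum is a $B$-submodule if and only if $\phi$ preserves order.
\end{proof}

A quasi-ordered set is \emph{well-quasi-ordered} if every infinite sequence $p_1,p_2,\dots$ in it has $p_i\leq p_j$ for some $i<j$. Equivalently, every infinite sequence has an infinite nondecreasing subsequence \cite{Hi}. The following argument is standard.

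\begin{lemma}\label{lem.acc}
If $P$ is well-quasi-ordered and $A$ is noetherian, then $\cL(P,A)$ has the ascending chain condition.
\end{lemma}
\begin{proof}
Suppose that $\phi_1<\phi_2<\cdots$, and choose $p_i$ with $\phi_i(p_i)\subsetneq\phi_{i+1}(p_i)$. Take $i_1<i_2<\cdots$ with $p_{i_1}\leq p_{i_2}\leq\cdots$. Then
\[ \phi_{i_k}(p_{i_k})\subsetneq\phi_{i_k+1}(p_{i_k})\subseteq\phi_{i_{k+1}}(p_{i_{k+1}}) \]
for all $k$, which is impossible in a noetherian ring.
\end{proof}

At the remaining primes, submodules need not be graded, but the metric plays no part.

\begin{proposition}\label{prop.generic}
Let $\frq$ be a prime ideal of $R$ that contains no $x-c$ with $c\in F^\times$, and let $M=M(\frq)$. There is an order-preserving map $N\mapsto N^\flat$, from submodules of $M$ to right ideals of $\kappa(\frq)*G_\frq$, with the following property. If $N'\subseteq N$ and $(N')^\flat=N^\flat$, then there are $r\in R\setminus\frq$ and a cyclic submodule $N''\subseteq N'$ such that $N/N''$ is a subquotient of $M(\frq+rR)$.
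\end{proposition}
\begin{proof}
Write $A=R/\frq$, $\kappa=\kappa(\frq)$, $H=G_\frq$, $E=\kappa*H$, and $T_H=\bigoplus_{h\in H}Rt_h$. The $(E,T)$-bimodule
\[ \widetilde M=E\otimes_{T_H}T=\bigoplus_{g\in G}\kappa\bar t_g \]
contains $E=\bigoplus_{h\in H}\kappa\bar t_h$. Since no $w_g$ lies in $\frq$, we may identify $M$ with $\bigoplus_g Aw_g\bar t_g\subseteq\widetilde M$. Then $M\cap E$ is a subring of $E$, and every element of $E$ has the form $ms\inv$ with $m\in M\cap E$ and $0\neq s\in A$. If $N$ is a submodule of $M$, then $N\cap E$ is a right ideal of $M\cap E$. Define
\[ N^\flat=(N\cap E)E=\{ns\inv : n\in N\cap E,\ 0\neq s\in A\}. \]
By Hypothesis \ref{hyp.main}\eqref{hyp.ss}, $N^\flat=eE$ for an idempotent $e\in E$.

We claim that $(1-e)N=0$. Let $n\in N$ and write $n=n_1+\dots+n_l$, where $n_i\in E\bar t_{g_i}$ and the $g_i$ lie in distinct cosets of $H$. Every nonzero element of $E\bar t_{g_i}$ has right annihilator $\frq_i=\sigma_{g_i}\inv(\frq)$ in $R$. The primes $\frq_i$ are distinct. They are pairwise incomparable, because an automorphism of finite order cannot map an ideal properly into itself. Fix $i$, choose $s_i\in\bigcap_{j\neq i}\frq_j$ outside $\frq_i$, and put $b=s_iv_{g_i\inv} \in B$. Then
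\[ n_ib=nb\in N\cap E\subseteq eE, \]
so $((1-e)n_i)b=0$. Now $b$ is the product of $s_iw_{g_i\inv}$ and a unit of $T$. Moreover $s_iw_{g_i\inv}\notin\frq_i$, since $\frq_i$ also contains no $x-c$. Hence $(1-e)n_i=0$, which proves the claim.

Now let $N'\subseteq N$ with $(N')^\flat=eE$. Then $es\in N'$ for some nonzero $s\in A$. Let $H_0$ be a finite subgroup of $H$ with $e\in\kappa*H_0$, and let $r\in R \setminus \frq$ be a lift of $\prod_{h\in H_0}\sigma_h(s)$. Then $er\in N'$. Set $N''=(er)B=erM\subseteq N'$. If $n=rm$ lies in $N\cap rM$, then the claim gives $n=en=erm\in N''$. Thus $N/N''$ is a factor of $N/(N\cap rM)$, which embeds in $M/rM=M(\frq+rR)$.
\end{proof}

\begin{theorem}\label{thm.noeth}
If $\cO_c$ is well-quasi-ordered for every $c\in F^\times$, then $B$ is noetherian.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.ring}(2) it is enough to work on the right. Suppose that $B=M(0)$ is not a noetherian module, and choose an ideal $\frq$ of $R$ maximal such that $M(\frq)$ is not noetherian. Clearly $\frq \neq R$.

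Suppose that $a,b\in R\setminus\frq$ and $ab\in\frq$. Then $aM(\frq)$ is a homomorphic image of $M(\frq+bR)$, and $M(\frq)/aM(\frq)=M(\frq+aR)$. Both are noetherian, a contradiction. So $\frq$ is prime.

If $\frq$ contains some $x-c$, then $M(\frq)$ is noetherian by Proposition \ref{prop.weight} and Lemma \ref{lem.acc}. Otherwise, let $N$ be a submodule of $M(\frq)$ and apply Proposition \ref{prop.generic} with $N'=N$. The module $N''$ is cyclic and $N/N''$ is noetherian, so $N$ is finitely generated. In both cases we have contradicted the choice of $\frq$.
\end{proof}

The same dichotomy computes Krull dimension.

\begin{lemma}\label{lem.delta}
Suppose that $B$ is noetherian, and put $\delta(\frq)=\Kdim M(\frq)$ for each prime ideal $\frq$ of $R$.
\begin{enumerate}
\item If $x-c\in\frq$, then $\delta(\frq)=\dev\cL(\cO_c,R/\frq)$.
\item If $\frq$ contains no $x-c$, then $\delta(\frq)=\sup\{\delta(\frq')+1 : \frq'\supsetneq\frq \text{ prime}\}$, where $\sup\emptyset=0$.
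\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Proposition \ref{prop.weight}. In (2), call the supremum $\beta$. Let $\frq'\supsetneq\frq$ be prime and take $r\in\frq'\setminus\frq$. Left multiplication by $r$ is injective on $M(\frq)$, and its cokernel maps onto $M(\frq')$. So $\delta(\frq)>\delta(\frq')$ by (K3). As $M(\frq)\neq0$, we get $\delta(\frq)\geq\beta$.

For $r\in R\setminus\frq$, the $R$-module $R/(\frq+rR)$ has a finite filtration with factors $R/\frq'$, where $\frq'\supsetneq\frq$ is prime. Since $B$ is free over $R$, the module $M(\frq+rR)$ has a finite filtration with factors $M(\frq')$. So its Krull dimension is less than $\beta$. In a descending chain $N_0\supseteq N_1\supseteq\cdots$ of submodules of $M(\frq)$, the right ideals $N_i^\flat$ are eventually constant, because $\kappa(\frq)*G_\frq$ is artinian. From then on, Proposition \ref{prop.generic} shows that each $N_i/N_{i+1}$ is a subquotient of some $M(\frq+rR)$ with $r \notin \frq$. Hence $\delta(\frq)\leq\beta$.
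\end{proof}

\section{Metrics of prescribed dimension}
\label{sec.metrics}

We now produce orbit metrics for which the $\cO_c$ are well-quasi-ordered and the lattices $\cL(\cO_c,A)$ have large deviation. The connection between well-quasi-orders and deviation is classical; see, for instance, \cite{PZ}. We need orders that come from a metric, so we give a direct construction.

\begin{definition}
A poset $P$ is \emph{ranked} if it has a least element $o$ and a function $\rho:P\to\NN$, with $\rho(o)=0$, such that any two elements $p<q$ are joined by a chain $p=p_0<\dots<p_l=q$ with $\rho(p_{i+1})=\rho(p_i)+1$ for all $i$.
\end{definition}

For each nonzero countable ordinal $\beta$, fix a sequence $(\beta_n)_{n\in\NN}$ of ordinals less than $\beta$ in which every such ordinal occurs infinitely often. Let $P_0$ be a single point. For $\beta>0$, define recursively
\[ P_\beta=\{(n,p) : n\in\NN,\ p\in P_{\beta_n}\},\qquad \rho(n,p)=n+\rho(p), \]
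with
\begin{equation}\label{eq.order}
(m,p)\leq(n,q) \iff (m=n \text{ and } p\leq q)\quad\text{or}\quad m+\rho(p)<n.
\end{equation}
For example, $P_1$ is the chain $\NN$. We call $\{n\}\times P_{\beta_n}$ the $n$th \emph{block} of $P_\beta$.

\begin{lemma}\label{lem.P}
Each $P_\beta$ is a countable, well-quasi-ordered, ranked poset.
\end{lemma}
\begin{proof}
We use induction on $\beta$, the case $\beta=0$ being trivial. If $(m,p)\leq(n,q)$, then $m\leq n$ and $\rho(m,p)\leq\rho(n,q)$, and the second alternative in \eqref{eq.order} forces $m<n$. Transitivity and antisymmetry follow. The least element is $(0,o)$. The required chains exist within a block by induction. If $r=\rho(m,p)<n$, then the chain
\[ (m,p)<(r+1,o)<(r+2,o)<\dots<(n,o) \]
raises $\rho$ by one at each step, and it can be continued to $(n,q)$ inside the $n$th block.

Consider an infinite sequence in $P_\beta$ whose first term has rank $r$. If some term lies in a block of index greater than $r$, then it is larger than the first term. Otherwise infinitely many terms lie in a single block, and the inductive hypothesis applies.
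\end{proof}

\begin{lemma}\label{lem.dev}
Let $\beta$ be a countable ordinal.
\begin{enumerate}
\item If $A$ is a field, then $\dev\cL(P_\beta,A)=\beta$.
\item If $A$ is a principal ideal domain, then $\dev\cL(P_\beta,A)\leq\beta+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem.acc}, these are submodule lattices of noetherian modules, so (K1)--(K4) apply. Both statements are clear for $\beta=0$. Let $\beta>0$ and argue by induction. For $r\in A$, let $\psi_{n,r}\in\cL(P_\beta,A)$ take the value $rA$ on the blocks of index at least $n$, and $0$ elsewhere. The largest element of the lattice is $\psi_{0,1}$. By \eqref{eq.order}:
\begin{enumerate}
\item[(a)] the interval $[\psi_{n+1,1},\psi_{n,1}]$ is isomorphic to $\cL(P_{\beta_n},A)$;
\item[(b)] every nonzero $\phi$ satisfies $\phi\geq\psi_{n,r}$ for some $n$ and some $r\neq0$.
\end{enumerate}
For (b), choose $p\in P_\beta$ and $0\neq r\in\phi(p)$, and take $n>\rho(p)$.

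(1) Here we may take $r=1$ in (b). By (a) and (K1), the interval $[\psi_{n,1},\psi_{0,1}]$ has deviation less than $\beta$. So $\dev\cL(P_\beta,A)\leq\beta$ by (K2). For each $\gamma<\beta$, the chain $\psi_{0,1}>\psi_{1,1}>\cdots$ has infinitely many factors of deviation $\gamma$, so $\dev\cL(P_\beta,A)>\gamma$.

(2) Let $r\neq0$. A composition series of $A/rA$ gives a finite chain of constant maps in $\cL(P_\beta,A/rA)$, each factor of which is isomorphic to $\cL(P_\beta,A/\frm)$ for a maximal ideal $\frm$. So $\dev\cL(P_\beta,A/rA)\leq\beta$ by (1). Reduction modulo $r$ embeds the interval $[\psi_{n,r},\psi_{n,1}]$ in this lattice. By (a) and induction, $[\psi_{n,1},\psi_{0,1}]$ also has deviation at most $\beta$, since $\beta_m+1\leq\beta$ for all $m$. Hence $\dev[\psi_{n,r},\psi_{0,1}]\leq\beta$, and we conclude by (b) and (K2).
\end{proof}

Make a ranked poset $P$ into a graph by joining $p$ and $q$ whenever $p<q$ and $\rho(q)=\rho(p)+1$. This graph is connected. Let $\partial$ be its path metric. For $a\in P$, write $P^a$ for the set $P$ with the order
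\[ p\leq_a q \iff \partial(a,p)+\partial(p,q)=\partial(a,q). \]

\begin{lemma}\label{lem.base}
Let $P$ be a well-quasi-ordered ranked poset and let $A$ be a commutative noetherian ring. Then $P^o=P$. For every $a\in P$, the poset $P^a$ is well-quasi-ordered and $\dev\cL(P^a,A)\leq\dev\cL(P,A)$.
\end{lemma}
\begin{proof}
Each edge changes $\rho$ by one. So $\partial(p,q)=\rho(q)-\rho(p)$ if and only if some path from $p$ to $q$ goes up at every step, that is, if and only if $p\leq q$. In particular $\partial(o,p)=\rho(p)$, and $P^o=P$.

The function $p\mapsto\partial(a,p)-\partial(o,p)$ is bounded in absolute value by $\partial(o,a)$. It therefore has finitely many level sets $Y_1,\dots,Y_l$, and on each of them $\leq_a$ coincides with $\leq$. Hence $P^a$ is well-quasi-ordered. For $\phi\in\cL(P^a,A)$, define $\phi_i\in\cL(P,A)$ by
\[ \phi_i(q)=\sum_{p\in Y_i,\ p\leq q}\phi(p). \]
Then $\phi_i$ agrees with $\phi$ on $Y_i$. So $\phi\mapsto(\phi_1,\dots,\phi_l)$ is an injective order-preserving map to $\cL(P,A)^l$, and the inequality follows from (K1) and (K4).
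\end{proof}

\begin{theorem}\label{thm.metric}
Suppose that $F^\times/G$ is infinite, and let $\alpha$ be a nonzero countable ordinal. There is an orbit metric $d_\alpha$ with the following properties.
\begin{enumerate}
\item\label{met1} Every $\cO_c$ is well-quasi-ordered.
\item\label{met2} For every $c$, the deviation of $\cL(\cO_c,A)$ is less than $\alpha$ if $A$ is a field, and at most $\alpha$ if $A$ is a principal ideal domain.
\item\label{met3} For every $\beta<\alpha$, there is $c$ such that $\cL(\cO_c,A)\cong\cL(P_\beta,A)$ for all $A$.
\item\label{met4} For every $n$, every chamber contains a coset of $G_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\alpha_j)_{j \in \NN}$ be the sequence fixed above for $\alpha$, and choose $c_0,c_1,\ldots\in F^\times$ in distinct cosets of $G$. For each $j$, choose a map $\pi_j:\{j,j+1,\dots\}\to P_{\alpha_j}$ that takes every value infinitely often and has $\pi_j(j)=o$. For $g\in G$, let $\lambda(g)$ be the least $n$ with $g\in G_n$. Define a surjection
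\[ \chi_j:Gc_j\to P_{\alpha_j},\qquad \chi_j(gc_j)=\pi_j(\max\{j,\lambda(g)\}). \]
For $c,c'\in Gc_j$ set $d_\alpha(c,c')=\partial(\chi_j(c),\chi_j(c'))$, and on all other orbits set $d_\alpha=0$.

Of the axioms, only \eqref{eq.finite} needs checking. Let $g\in G_n$ and $h\in G$. If $\lambda(h)>n$, then $\lambda(gh)=\lambda(h)$. If $\lambda(h)\leq n\leq j$, then also $\lambda(gh)\leq j$. In both cases $\chi_j(ghc_j)=\chi_j(hc_j)$. So $d_\alpha(c,gc)=0$ for $c$ outside the finite set $\bigcup_{j<n}G_nc_j$.

Let $c\in Gc_j$ and $a=\chi_j(c)$. The quasi-order on $\cO_c$ is the pullback under $\chi_j$ of the order on $P_{\alpha_j}^a$. Hence $\cL(\cO_c,A)\cong\cL(P_{\alpha_j}^a,A)$, and \eqref{met1} and \eqref{met2} follow from Lemmas \ref{lem.P}, \ref{lem.dev}, and \ref{lem.base}. Any other orbit is a single chamber, and the same argument applies with $P_0$. Since $\chi_j(c_j)=o$, we obtain \eqref{met3} by taking $c=c_j$ with $\alpha_j=\beta$. Finally, the chambers in $Gc_j$ are the fibers of $\chi_j$. Each fiber contains $(G_m\setminus G_{m-1})c_j$ for infinitely many $m$, and this set is a nonempty union of cosets of $G_{m-1}$. This gives \eqref{met4}.
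\end{proof}

\section{A test for simplicity}
\label{sec.simple}

Say that $R$ is \emph{$G$-simple} if its only $G$-stable ideals are $0$ and $R$. As in \cite[Proposition 2.18]{BR} and \cite[Section 5]{GRW}, we combine this with a condition on the breaks.

\begin{theorem}\label{thm.simple}
Let $d$ be an orbit metric. Suppose that
\begin{enumerate}
\item $T$ is a domain,
\item $R$ is $G$-simple, and
\item for every $n$, every chamber contains a coset of $G_n$.
\end{enumerate}
Then $B=B(T,d)$ is a simple domain with center $R^G$.
\end{theorem}
\begin{proof}
Let $J$ be an ideal of $B$ and let $0\neq b\in J$. By Lemma \ref{lem.ss}(2), $b$ is invertible in $\kappa(0)*G$. Clearing denominators, we find $0\neq r\in R$ with $b\inv r\in B$. Then $r\in J$. By $G$-simplicity, there is $n$ such that the elements $\sigma_h(r)$, for $h\in G_n$, generate the unit ideal of $R$.

Suppose that $J\cap R$ lies in a maximal ideal $\frm$ of $R$. Since $f_{g,g\inv}=w_g^2$, the element $v_grv_{g\inv}$ of $J$ is a unit multiple of $\sigma_g(r)w_g^2$. Hence
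\begin{equation}\label{eq.simple}
\sigma_g(r)w_g^2\in\frm\qquad\text{for all } g\in G.
\end{equation}
The ideal $\frm$ contains at most one element of the form $x-c$. If it contains one, choose $g_0\in G$ such that $g_0G_nc$ lies in the chamber of $c$. If it contains none, let $g_0=1$. In both cases $w_g\notin\frm$ for all $g\in g_0G_n$. By \eqref{eq.simple}, $\frm$ then contains $\sigma_{g_0}(\sigma_h(r))$ for all $h\in G_n$. These elements generate the unit ideal, a contradiction. So $1\in J$.

Since $v_gx=gxv_g$, an element of $B$ that commutes with $x$ lies in $R$. An element of $R$ commutes with every $v_g$ if and only if it is $G$-invariant.
\end{proof}

\section{Krull dimension and GK dimension}
\label{sec.examples}

It remains to supply domains $T$ that satisfy Hypothesis \ref{hyp.main}. In both families below, $T$ itself satisfies \eqref{eq.main}, and the large Krull dimension appears on passing to the subalgebra $B(T,d_\alpha)$. Simple noetherian domains of GK dimension one that are locally PI but not PI go back to McConnell. See McConnell and Wadsworth \cite{MW} for this and for related examples of higher GK dimension.

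\subsection{All countable ordinals}

\begin{lemma}\label{lem.kummer}
Let $F_0$ be a field that is finite or has a surjective valuation $F_0^\times\to\ZZ$. There are an algebraic extension $F$ of $F_0$, an infinite group $G\subseteq F^\times$ of roots of unity with $F^\times/G$ infinite, and a field extension $K=\bigoplus_{g\in G}Ft_g$ of $F$ in which $t_1=1$ and $0\neq t_gt_h\in Ft_{gh}$ for all $g,h \in G$.
\end{lemma}
\begin{proof}
Suppose first that $F_0$ has such a valuation, and let $a \in F_0$ have valuation one. Let $\ell$ be a prime different from the residue characteristic, let $G$ be the group of all roots of unity of $\ell$-power order in an algebraic closure, and let $F=F_0(G)$. Adjoining these roots of unity is unramified, so the valuation extends to $F$ with value group $\ZZ$. The powers of $a$ lie in distinct cosets of $G$. By Eisenstein's criterion, each $X^{\ell^n}-a$ is irreducible over $F$. Let $K$ be obtained by adjoining a compatible system of $\ell^n$th roots of $a$. The elements $a^s$, for $s\in\ZZ[1/\ell]$ with $0\leq s<1$, form an $F$-basis of $K$. This basis has the required form, because $\ZZ[1/\ell]/\ZZ\cong G$.

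Now let $F_0$ be finite. By Dirichlet's theorem, there are odd primes $\ell_1<\ell_2<\cdots$, different from the characteristic, with $\ell_j\equiv2\pmod{\ell_1\cdots\ell_{j-1}}$. No $\ell_i$ divides any $\ell_j-1$. Let $F$ be obtained by adjoining the $\ell_j$th roots of unity for all $j$. Each finite subextension of $F/F_0$ has degree dividing a product of numbers $\ell_j-1$, and hence prime to every $\ell_i$. So $F$ has a cyclic extension of degree $\ell_i$. By Kummer theory it has the form $F(u_i)$ with $u_i^{\ell_i}\in F$. Let $G$ be generated by the $\ell_i$th roots of unity for even $i$, and let $K=F(u_2,u_4,\dots)$. The degrees are pairwise coprime, so the monomials $\prod u_i^{m_i}$, with $i$ even and $0\leq m_i<\ell_i$, form a basis of the required kind. The primitive $\ell_i$th roots of unity for odd $i$ show that $F^\times/G$ is infinite.
\end{proof}

\begin{theorem}\label{thm.main}
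Let $\kk$ be a field, let $\alpha$ be a nonzero countable ordinal, and let $n\geq2$ be an integer. There is a $\kk$-algebra $B$ which is a simple noetherian domain, has left and right Krull dimension $\alpha$, and has $\GKdim B=n$. If $\kk$ is finite or has a surjective valuation $\kk^\times\to\ZZ$, then the same is true for $n=1$.
\end{theorem}
\begin{proof}
Let $F_0$ be a rational function field in $n-1$ variables over $\kk$. In each case Lemma \ref{lem.kummer} applies to $F_0$, giving $F$, $G$, and $K$. The rule $\tau(t_g)=g\inv t_g$ defines an $F$-automorphism $\tau$ of $K$. Let $T=K[x^{\pm1};\tau]$, so that $xa=\tau(a)x$ for $a\in K$, and let $R=F[x^{\pm1}]$. Then $T$ is a domain, $T=\bigoplus_gRt_g$, and $t_gx=gxt_g$. The stabilizer of a nonzero prime of $R$ acts freely on the finitely many zeros of that prime in an algebraic closure of $F$, so it is finite. By Lemma \ref{lem.ss}, Hypothesis \ref{hyp.main} holds. The monomials $x^i$ are eigenvectors for distinct characters of $G$. So a $G$-stable ideal is spanned by monomials, and $R$ is $G$-simple.

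Let $B=B(T,d_\alpha)$. By Theorems \ref{thm.noeth}, \ref{thm.metric}, and \ref{thm.simple}, $B$ is a simple noetherian domain. By Proposition \ref{prop.gk}, $\GKdim B=\trdeg_\kk F(x)=n$.

We compute the right Krull dimension from Lemma \ref{lem.delta}. By Theorem \ref{thm.metric} and Lemma \ref{lem.dev}(1), the values of $\delta$ at the maximal ideals $(x-c)$ are precisely the ordinals less than $\alpha$. At any other maximal ideal, $\delta$ is $0$. Therefore
\[ \Kdim B=\delta(0)=\sup\{\beta+1:\beta<\alpha\}=\alpha. \]
By Lemma \ref{lem.ring}(2), the same computation applies on the left.
\end{proof}

The case $n=1$ covers every finitely generated field, and in particular $\QQ$.

\subsection{Strongly noetherian examples}

An $F$-algebra $B$ is \emph{strongly noetherian} if $C\otimes_FB$ is noetherian for every commutative noetherian $F$-algebra $C$ \cite{ASZ}. For $\kk=\CC$, the algebras just constructed have uncountable dimension and a center larger than $\CC$. We remove both features by taking for $T$ a quantum torus on one of Pontryagin's torsion-free abelian groups of rank two (see \cite[\S88]{Fu}).

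Let $F$ be obtained from $\kk$ by adjoining all roots of unity. Fix a prime $\ell$ different from the characteristic, and let $G\subseteq F^\times$ be the group of roots of unity of $\ell$-power order. Then $F^\times/G$ is infinite. Fix an irrational $\ell$-adic integer $\theta$ and a surjective homomorphism $\varepsilon:\QQ_\ell\to G$ with kernel $\ZZ_\ell$. Put
\[ \Gamma=\{(a,b)\in\ZZ[1/\ell]^2 : a+\theta b\in\ZZ_\ell\}. \]
Let $T$ be the $F$-algebra with basis $\{z^\gamma:\gamma\in\Gamma\}$ and multiplication
\[ z^{(a,b)}z^{(a',b')}=\varepsilon(ba')\,z^{(a+a',\,b+b')}. \]
This is associative because $\varepsilon(ba')$ is a bicharacter. The elements $x=z^{(1,0)}$ and $y=z^{(0,1)}$ commute, and the $z^\gamma$ with $\gamma\in\ZZ^2$ span $R=F[x^{\pm1},y^{\pm1}]$.

\begin{lemma}\label{lem.torus}
For every nonzero commutative noetherian $F$-algebra $C$, the algebra $C\otimes_FT$ satisfies Hypothesis \ref{hyp.main} with base ring $C\otimes_FR$. Moreover, $T$ is a domain, $R$ is $G$-simple, and $R^G=F$.
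\end{lemma}
\begin{proof}
We have $\QQ_\ell=\ZZ[1/\ell]+\ZZ_\ell$ and $\ZZ[1/\ell]\cap\ZZ_\ell=\ZZ$. Hence $(a,b)\mapsto\varepsilon(b)$ maps $\Gamma$ onto $G$, with kernel $\ZZ^2$. For $g\in G$, choose a preimage $(a,b)$, taking $(0,0)$ for $g=1$, and put $t_g=z^{(a,b)}$. This exhibits $C\otimes_FT$ as a crossed product of $G$ over $C[x^{\pm1},y^{\pm1}]$, with
\[ \sigma_g(x)=\varepsilon(b)x=gx,\qquad \sigma_g(y)=\varepsilon(-a)y=\varepsilon(\theta b)y=g^\theta y. \]
Thus $G$ acts on $Cx^iy^j$ through the character $g\mapsto g^{i+\theta j}$. These characters are distinct, since $\theta$ is irrational. It follows that the ring of invariants is $C$, and that every $G$-stable ideal of $C[x^{\pm1},y^{\pm1}]$ is generated by its intersection with $C$. For $C=F$, this gives the statements about $R$. If $C$ is a domain, then so is $C\otimes_FT$, as one sees by comparing leading terms in the lexicographic order on $\Gamma$.

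Let $\frq$ be a prime ideal of $C[x^{\pm1},y^{\pm1}]$. Every proper subgroup of $G$ is finite, so either $G_\frq$ is finite or $G_\frq=G$. In the second case $\frq$ is generated by the prime $\frq_0=\frq\cap C$, and the corresponding factor of $C\otimes_FT$ is the domain $(C/\frq_0)\otimes_FT$. Now apply Lemma \ref{lem.ss}.
\end{proof}

\begin{theorem}\label{thm.strong}
Let $\kk$ be a field and let $\alpha$ be a nonzero countable ordinal. With $F$ and $T$ as above, $B=B(T,d_\alpha)$ is a simple domain of countable dimension over $\kk$. Its center is $F$, and it is strongly noetherian over $F$. It has $\GKdim B=2$, and its left and right Krull dimensions are $\alpha+1$.
\end{theorem}
\begin{proof}
The group $\Gamma$ is countable, and $F$ is algebraic of countable dimension over $\kk$. So $B$ has countable dimension, and $\GKdim B=2$ by Proposition \ref{prop.gk}. Lemma \ref{lem.torus} and Theorems \ref{thm.metric} and \ref{thm.simple} show that $B$ is a simple domain with center $F$. For a nonzero commutative noetherian $F$-algebra $C$, we have $C\otimes_FB=B(C\otimes_FT,d_\alpha)$. This ring is noetherian by Lemma \ref{lem.torus} and Theorems \ref{thm.noeth} and \ref{thm.metric}.

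We again use Lemma \ref{lem.delta} and Theorem \ref{thm.metric}. Every maximal ideal $\frm$ of $R$ has $\delta(\frm)<\alpha$, and every ordinal less than $\alpha$ is the value of $\delta$ at some maximal ideal $(x-c,y-1)$. Let $\frq$ be a prime of height one. If $\frq$ contains some $x-c$, then $\frq=(x-c)$ and $R/\frq\cong F[y^{\pm1}]$. In this case $\delta(\frq)\leq\alpha$ by Theorem \ref{thm.metric}\eqref{met2}. Otherwise $\delta(\frq)\leq\alpha$ by Lemma \ref{lem.delta}(2), with equality for $\frq=(y-1)$. One more application of Lemma \ref{lem.delta}(2) gives $\Kdim B=\delta(0)=\alpha+1$. The left-hand statement follows from Lemma \ref{lem.ring}(2).
\end{proof}

Recall that a nonzero module is \emph{GK-critical} if each of its proper factors has smaller GK dimension.

\begin{corollary}\label{cor.part}
Let $B$ be the algebra of Theorem \ref{thm.strong}, with $\alpha\geq2$. GK dimension is exact and integer valued for $B$-modules, but it is not finitely partitive. More precisely:
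\begin{enumerate}
\item For every $\beta<\alpha$, there is a cyclic $B$-module of GK dimension $0$ and Krull dimension $\beta$.
\item For $i\in\{0,1\}$, there is a cyclic $B$-module of GK dimension $i$ that has an infinite descending chain of submodules whose factors are all nonzero of GK dimension $i$, and that has no GK-critical submodule.
\end{enumerate}
\end{corollary}
\begin{proof}
Exactness and integrality follow from Proposition \ref{prop.gk}. Given $\beta<\alpha$, take $c=c_j$ with $\alpha_j=\beta$, as in the proof of Theorem \ref{thm.metric}. Put $\frq_0=(x-c,y-1)$ and $\frq_1=(x-c)$. Each nonzero homogeneous element of $M(\frq_i)$ has a $G$-translate of $\frq_i$ as its annihilator in $R$, and all submodules of $M(\frq_i)$ are graded. By Proposition \ref{prop.gk}, every nonzero submodule of $M(\frq_i)$ has GK dimension $i$. By Proposition \ref{prop.weight} and Lemma \ref{lem.dev}(1), $\Kdim M(\frq_0)=\beta$. This proves (1).

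For (2), take $\beta=1$, so that $P_\beta=\NN$, and let $M=M(\frq_i)$. Let $M_n$ be the sum of the components $(R/\frq_i)\bar v_g$ with $\chi_j(gc)\geq n$. By Proposition \ref{prop.weight}, $M=M_0\supsetneq M_1\supsetneq\cdots$ is a chain of submodules with zero intersection, and every nonzero submodule of $M$ meets every $M_n$ nontrivially. As an $R$-module, $M/M_n$ is a direct sum of homogeneous components of $M$. So all of its nonzero $B$-submodules have GK dimension $i$. In particular, this applies to the factors $M_{n-1}/M_n$. If $N$ is a nonzero submodule of $M$, choose $n$ with $N\not\subseteq M_n$. Then $N/(N\cap M_n)$ is a nonzero proper factor of $N$ of GK dimension $i$, so $N$ is not GK-critical.
\end{proof}

\begin{remark}\label{rem.sharp}
A domain of GK dimension zero is algebraic over $\kk$, and so is a division ring. Suppose that $A$ is a domain with $\GKdim A<2$ over an algebraically closed field. Then $A$ is commutative, by Bergman's gap theorem and the theorems of Small--Warfield and Tsen, applied to its finitely generated subalgebras (see \cite[Section 4]{SV}). If $A$ is noetherian, it therefore satisfies \eqref{eq.main}. So the case $n=1$ of Theorem \ref{thm.main} does not extend to all fields.
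\end{remark}

A finitely generated algebra of GK dimension one is PI \cite{SSW}, so an example of GK dimension one can never be finitely generated. In higher GK dimension we know of no such obstruction. A finitely generated noetherian counterexample to \eqref{eq.main} would, however, require a different source of chambers from the infinite torsion group used here.

\end{document}
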